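\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The optimal factorization theorem]{The optimal factorization theorem for Lipschitz $p$-summing multilinear operators}
\author{Claude}
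\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in the Pietsch-type factorization theorem of Angulo-L\'opez and Fern\'andez-Unzueta. For complex spaces it equals the constant for extending complex-valued Lipschitz functions from subsets of $L_p$. Thus their $\sqrt2$ becomes $4/\pi$, which is attained at $p=1$, and the constant is $1$ exactly when $p=2$. We also prove that the norms obtained by testing $p$-summability on tensors of rank at most $k$, $k=1,2,\dots$, can form any positive nondecreasing sequence. In particular, Lipschitz $p$-summing operators lie strictly between the operators with $p$-summing linearization and the strongly $p$-summing ones. Finally, we construct a bilinear operator on $\ell_2$ whose $\Sigma$-operator is Lipschitz $1$-summing in the sense of Farmer and Johnson, but which is not strongly $p$-summing for any $p$. This answers a question of Angulo-L\'opez and Fern\'andez-Unzueta in the negative and corrects an affirmative answer in the literature.
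\end{abstract}

\maketitle

\section{Introduction}

Pietsch's factorization theorem is the basic structural result on absolutely $p$-summing operators, and it is a natural test for any non-linear version of that class. For maps between metric spaces such a version is due to J.~Farmer and W.B.~Johnson \cite{FJ}. For multilinear operators there are several. Three of them concern us: the strongly $p$-summing operators of V.~Dimant \cite{Dim}, the operators with $p$-summing linearization (see \cite{PRS}) and, between these two, the Lipschitz $p$-summing operators of J.C.~Angulo-L\'opez and M.~Fern\'andez-Unzueta \cite{AF}. The main theorem of \cite{AF} characterizes the last class by a factorization through the inclusion $L_\infty\to L_p$. The first factor is multilinear and the last is a Lipschitz map into $\ell_\infty^\Gamma$. The Lipschitz constant of this map can be taken equal to the summing norm for real spaces, and at most $\sqrt2$ times that norm for complex spaces.

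Here we obtain the optimal form of that theorem. For every $p$ and every number $n\ge2$ of variables, the best constant in the complex case is the extension constant $\Lambda_p(\C)$ for complex-valued Lipschitz functions on subsets of $L_p$, and it is attained by a single operator (Theorem \ref{thm:main}). It never exceeds $4/\pi$, it equals $4/\pi$ for $p=1$, and it equals $1$ only for $p=2$. The upper bound $4/\pi$ follows at once from results of Gr\"unbaum \cite{Gru} and Rieffel \cite{Rie}. The new point is that every finite Lipschitz extension problem in $L_p$ occurs inside a bilinear operator, whichever measure is used to factor it. The same fact shows that, unlike in the linear case, $\ell_\infty^\Gamma$ cannot be replaced by the range space when $p=2$ (Corollary \ref{cor:range}). The analogue of this corollary for maps on metric spaces was recently proved by Pellegrino and Teixeira \cite[Theorem 1.5]{PT}.

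We then show that the summability condition in the theorem cannot be altered. That condition involves tensors of rank two, while strong $p$-summability involves tensors of rank one. We prove that the norms corresponding to the different ranks satisfy no relation except monotonicity (Theorem \ref{thm:ranks}). Consequently both inclusions of \cite[Proposition 3.5]{AF} are strict, even for operators into $\ell_2$. We also settle the example left open after that proposition (Example \ref{ex:CD}).

These results come from one explicit construction of finite dimensional spaces with few bilinear forms, given in Section \ref{sec:few}. Its spirit is that of the random spaces of Gluskin \cite{Glu} and Szarek \cite{Sza}. In place of random vectors it uses two familiar properties of polynomials over a finite field: their values are independent to a fixed order \cite{Jof}, and their graphs are almost disjoint (compare \cite{DeV}).

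Section \ref{sec:metric} deals with \cite[Question 7.1]{AF}, which asks whether the multilinear notion agrees with the metric notion of \cite{FJ} on the Segre cone. An affirmative answer is stated in \cite{FU}. We show that the answer is negative, already on Hilbert spaces (Theorem \ref{thm:FJ}), and we locate the step of \cite{FU} that fails.

\section{Summability on tensors of bounded rank.}\label{sec:prelim}

The scalar field $\K$ is $\R$ or $\C$, and $1\le p<\infty$. We write $\cL(X_1,\dots,X_n;Y)$ for the bounded $n$-linear operators, omitting $Y$ for forms, and $B_X$ for the closed unit ball of $X$. A multilinear map and its linearization on the algebraic tensor product are denoted by the same letter. A tensor has rank at most $k$ if it is a sum of $k$ elementary tensors. The Segre cone $\Sigma$ is the set of elementary tensors with the metric of the projective norm. The $\Sigma$-operator $f_T$ is the restriction of $T$ to $\Sigma$.

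\begin{definition}
For $T\in\cL(X_1,\dots,X_n;Y)$ and $k\ge1$, let $\pi_p^{[k]}(T)$ be the least $c\in[0,\infty]$ such that
\[
\sum_i\|T(z_i)\|^p\le c^p\sup\Big\{\sum_i|\varphi(z_i)|^p:\ \varphi\in B_{\cL(X_1,\dots,X_n)}\Big\}
\]
for every finite family of tensors $z_i$ of rank at most $k$.
\end{definition}

Thus $\pi_p^{[1]}$ is the strongly $p$-summing norm of \cite{Dim}, and $\pi_p^{[2]}$ is the Lipschitz $p$-summing norm $\pi_p^{Lip}$ of \cite{AF}. The supremum over $k$ is the $p$-summing norm of the linearization on the projective tensor product.

By an \emph{$L_p$-factorization} of an $n$-linear operator $T$ with values in a space $W$ we mean an identity
\[
T=g\circ i_p\circ\nu .
\]
Here $\mu$ is a probability measure, $\nu$ is $n$-linear with values in $L_\infty(\mu)$ and $\|\nu\|\le1$, $i_p:L_\infty(\mu)\to L_p(\mu)$ is the inclusion, and $g:L_p(\mu)\to W$ is Lipschitz. Requiring $\|\nu\|=1$, as in \cite{AF}, amounts to a rescaling. Since $i_p$ has $p$-summing norm one, every such factorization satisfies $\pi_p^{Lip}(T)\le\Lip(g)$. Let $i_Y:Y\to\ell_\infty^{B_{Y^*}}$ be the canonical isometry.

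From \cite[Theorem 3.1]{AF} we use only the domination. If $\pi_p^{Lip}(T)<\infty$, there is a regular probability measure $\mu$ on $(B_{\cL(X_1,\dots,X_n)},w^*)$ such that
\begin{equation}\label{eq:dom}
\|T(u)-T(v)\|\le\pi_p^{Lip}(T)\Big(\int|\varphi(u)-\varphi(v)|^p\,d\mu(\varphi)\Big)^{1/p}
\end{equation}
for all $u,v\in X_1\times\dots\times X_n$.

All our examples will be bilinear. For $n>2$ one takes $X_3=\dots=X_n=\K$ and the operator $T(x_1,x_2)x_3\cdots x_n$. This changes neither the cone, nor the norms $\pi_p^{[k]}$, nor the factorizations.

Let $(\tau_i)$ be finitely many symmetric random signs, any four of which are independent. For scalars $a_i$,
\begin{equation}\label{eq:khin}
\max_i|a_i|\le\E\Big|\sum_i\tau_ia_i\Big|,\qquad
\Big(\sum_i|a_i|^2\Big)^{1/2}\le\sqrt3\;\E\Big|\sum_i\tau_ia_i\Big|.
\end{equation}
The first inequality holds because $a_j=\E(\tau_j\sum_i\tau_ia_i)$. The second follows from $\E|\sum\tau_ia_i|^4\le3(\sum|a_i|^2)^2$ and H\"older's inequality.

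Let $L_p^r$ be $\K^r$ with the norm $\|v\|_p=(\frac1r\sum_j|v(j)|^p)^{1/p}$. For a finite dimensional normed space $Z\neq\{0\}$, let $\Lambda_p(Z)$ be the least constant $C$ with the following property: for all $r$ and all finite sets $M\subset N\subset L_p^r$, every $1$-Lipschitz map $M\to Z$ has a $C$-Lipschitz extension to $N$. By McShane's theorem $\Lambda_p(\R)=1$ and $1\le\Lambda_p(Z)<\infty$. The next lemma collects facts that are essentially known.

\begin{lemma}\label{lem:ext}\leavevmode
\begin{enumerate}
\item[i)] For every probability $\mu$, a $c$-Lipschitz map from a subset of $L_p(\mu)$ into $Z$ has a $c\Lambda_p(Z)$-Lipschitz extension to $L_p(\mu)$.
\item[ii)] $\Lambda_2(\C)=1$ and, with norms taken for the normalized measure of the circle,
\[
2\|\cos\|_p\|\cos\|_{p'}\le\Lambda_p(\C)\le4/\pi .
\]
Hence $\Lambda_1(\C)=\lim_{p\to\infty}\Lambda_p(\C)=4/\pi$, and $\Lambda_p(\C)>1$ for $p\ne2$.
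\item[iii)] $\Lambda_2(L_4^r)\ge(r^{1/8}-2)/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Approximating by simple functions, one sees that a finite subset of $L_p(\mu)$ embeds in some $L_p^r$ with distortion as close to $1$ as we wish. Closed balls of $Z$ are compact, so Tychonoff's theorem passes from finite sets to the whole space.

ii) The value at $p=2$ is Kirszbraun's theorem. A $1$-Lipschitz complex function on a subset of any metric space has a $4/\pi$-Lipschitz extension \cite[Corollary 4.1]{Rie}, which gives the upper bound.

For the lower bound, let $V$ be the real span of $\cos$ and $\sin$ in $L_p$ of the circle. It is isometric to $\C$, so by i) there is a $\Lambda_p(\C)$-Lipschitz retraction of the real space $L_p$ onto $V$. By a theorem of Lindenstrauss, a $C$-Lipschitz retraction onto a finite dimensional subspace yields a linear projection of norm at most $C$ (\cite[Theorem 7.2]{BL}, \cite[Section 3]{Rie}). Averaging this projection over rotations gives
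\[
f\mapsto2\langle f,\cos\rangle\cos+2\langle f,\sin\rangle\sin,
\]
whose norm is $2\|\cos\|_p\|\cos\|_{p'}$. This number is $4/\pi$ at $p=1$ and in the limit $p\to\infty$. By the equality case of H\"older's inequality it exceeds $1$ unless $p=2$.

iii) This is a discrete form of an argument of Naor \cite{Nao}. Put $a=r^{1/8}$, $\Lambda=\Lambda_2(L_4^r)$ and $N=\{-1,1\}^r$. Two points of $N$ that differ in a proportion $\delta$ of the coordinates are at distance $2\delta^{1/2}$ in $L_2^r$ and $2\delta^{1/4}$ in $L_4^r$. Let $M\subset N$ be maximal with $\delta\ge a^{-4}$ for all pairs of distinct points. The inclusion of $M\subset L_2^r$ into $L_4^r$ is $a$-Lipschitz. Let $H=(H_j)$ be an $a\Lambda$-Lipschitz extension to $N$.

Comparing $x\in N$ with a nearest point of $M$ gives $\|H(x)-x\|_4\le2(\Lambda+1)/a$. Changing the sign of $x_j$ changes $H_j(x)$ by at most $r^{1/4}a\Lambda\cdot2r^{-1/2}=2\Lambda/a$. Hence $|\E\,x_jH_j(x)|\le\Lambda/a$ for $x$ uniform in $N$. Therefore
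\[
1=\frac1r\sum_j\E\,x_j\big(x_j-H_j(x)\big)+\frac1r\sum_j\E\,x_jH_j(x)\le\frac{3\Lambda+2}{a}.\qedhere
\]
\end{proof}

\section{Spaces with few bilinear forms.}\label{sec:few}

We identify $\K^d\otimes\K^d$ with the $d\times d$ matrices by $x\otimes y=xy^\top$. The largest modulus of an entry of a matrix or vector $w$ is $|w|_\infty$. Bilinear forms on $\K^d$ carry the dual norm $|\cdot|_1$, and distances between them refer to this norm.

For a finite set $\Omega$, let $J_\omega:\K^d\to(\K^d)^\Omega$ be the inclusion of the $\omega$-th factor. The diagonal blocks of a bilinear form $\varphi$ on $(\K^d)^\Omega$ are $\varphi_\omega(x,y)=\varphi(J_\omega x,J_\omega y)$. Those of a tensor are defined by $(x\otimes y)_\omega=x_\omega\otimes y_\omega$ and linearity. Passing to a block does not increase the rank.

The next lemma says that an arbitrary finite family of forms can be made to play the role of the whole unit ball.

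\begin{lemma}\label{lem:few}
Let $\cS$ be a nonempty finite family of bilinear forms on $\K^d$, with absolutely convex hull $K$. Let $1\le p<\infty$ and $\eta>0$. There are a finite set $\Omega$, a subgroup $G$ of $\{-1,1\}^\Omega$, and two normed spaces $E,F$ with underlying vector space $(\K^d)^\Omega$, such that:
\begin{enumerate}
\item[i)] For $\tau$ uniform in $G$, the $\tau_\omega$ are symmetric signs, any four of which are independent.
\item[ii)] For $S\in\cS$ and $\tau\in G$, the form $S^\tau(x,y)=\sum_\omega\tau_\omega S(x_\omega,y_\omega)$ belongs to $B_{\cL(E,F)}$.
\item[iii)] Every $\varphi\in B_{\cL(E,F)}$ satisfies
$\displaystyle\frac1{|\Omega|}\sum_{\omega}\dist(\varphi_\omega,K)^p\le\eta^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q\ge\max\{64,2^d\}$ be a power of $2$. The letter $C$ denotes constants depending only on $d$ and $\cS$. Recall that the values at $s$ distinct points of a uniformly random polynomial of degree less than $s$ over a finite field are independent and uniform.

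\emph{The construction.} Choose $I\subset\F_q$ with $\ell=q/2$ elements and a bijection $t\mapsto t'$ from $I$ onto $\F_q\setminus I$. Put $\Omega=I\times\F_q$. Identify $\Omega$ with a subset of $\F_{q^2}$ and fix a nontrivial additive character $\chi:\F_{q^2}\to\{-1,1\}$. Let $G$ consist of the functions $\omega\mapsto\chi(Q(\omega))$, where $Q$ is a polynomial over $\F_{q^2}$ of degree at most $3$. Then $G$ is a group, $|G|\le q^8$, and i) holds.

Fix a map $\xi:\F_q\to\{-1,1\}^d$ whose fibres all have the same size. For a polynomial $P$ over $\F_q$ of degree less than $64$, define $a^P\in(\K^d)^\Omega$ by
\[
a^P_{(t,s)}=\xi(P(t'))\quad\text{if }s=P(t),\qquad a^P_{(t,s)}=0\quad\text{otherwise}.
\]
Write $\tau x=(\tau_\omega x_\omega)_\omega$. Let $\mathcal A$ consist of the coordinate vectors $J_\omega e_i$ and all the vectors $\tau a^P$ with $\tau\in G$. Let $B_E$ be the absolutely convex hull of $\mathcal A$, and put
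\[
\|y\|_F=\max\Big\{|y|_\infty,\ \max_{a\in\mathcal A,\,S\in\cS,\,\tau\in G}|S^\tau(a,y)|\Big\}.
\]
Then ii) holds. For $\sigma\in G$ we have $S^\tau(\sigma a,y)=S^{\tau\sigma}(a,y)=S^\tau(a,\sigma y)$. Hence $\|\sigma y\|_F=\|y\|_F$, and in the maximum it suffices to take $a=J_\omega e_i$ or $a=a^P$. Also $\|J_\omega e_i\|_E\le1$ and $\|J_\omega e_i\|_F\le C$.

\emph{A decomposition.} Fix $\varphi\in B_{\cL(E,F)}$. By the last estimates,
\begin{equation}\label{eq:sup}
\dist(\varphi_\omega,K)\le|\varphi_\omega|_1\le C .
\end{equation}
Let $w_\omega$, $\omega\in\Omega$, be matrices with $|w_\omega|_\infty\le1$, and put $y^P_\omega=\ell^{-1}w_\omega^\top a^P_\omega$. Choose $P$ and $\tau$ uniformly and independently. Since $P(t)$ and $P(t')$ are independent, $\E\,a^P_\omega(a^P_\omega)^\top=q^{-1}\Id$. Thus $\E\,a_\omega^P\otimes y_\omega^P=w_\omega/|\Omega|$. Averaging over $\tau$ removes the off-diagonal blocks, so
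\begin{equation}\label{eq:decomp}
\Big|\frac1{|\Omega|}\sum_\omega\varphi_\omega(w_\omega)\Big|=\big|\E\,\varphi(\tau a^P,\tau y^P)\big|\le\E\,\|y^P\|_F .
\end{equation}

\emph{The norm of $y^P$.} The vector $y^P$ is supported on the graph of $P$ over $I$, and $|y^P|_\infty\le d/\ell$. The graphs of two different polynomials have at most $63$ common points. Therefore all terms in the maximum defining $\|y^P\|_F$ are at most $C/q$, except those with $a=a^P$. For these, writing $\omega_t=(t,P(t))$ and $\xi_t=\xi(P(t'))$,
\[
S^\tau(a^P,y^P)=\frac1\ell\sum_{t\in I}\tau_{\omega_t}S(w_{\omega_t})+R_{S,\tau},\qquad R_{S,\tau}=\frac1\ell\sum_{t\in I}f_t,
\]
where $f_t=\tau_{\omega_t}S\big((\xi_t\xi_t^\top-\Id)w_{\omega_t}\big)$.

Fix $S$ and $\tau$. The variable $f_t$ depends only on $(P(t),P(t'))$, is bounded by $C$, and has mean zero conditionally on $P(t)$. Any $32$ of the $f_t$ are independent. In the expansion of $|\sum_tf_t|^{32}$, a term in which some index occurs exactly once has mean zero, and there are at most $C\ell^{16}$ other terms. Hence $\E|R_{S,\tau}|^{32}\le Cq^{-16}$, and
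\[
\E\max_{S,\tau}|R_{S,\tau}|\le\big(|\cS|\,q^8\,Cq^{-16}\big)^{1/32}\le Cq^{-1/4}.
\]
Put $\beta(w)=\max_{S\in\cS}|S(w)|$. Since each $P(t)$ is uniform, we obtain
\begin{equation}\label{eq:yP}
\E\,\|y^P\|_F\le\frac1{|\Omega|}\sum_\omega\beta(w_\omega)+Cq^{-1/4}.
\end{equation}

\emph{Conclusion.} The function $\beta$ is the support function of $K$. By the separation theorem we can choose the $w_\omega$ so that
\[
\operatorname{Re}\varphi_\omega(w_\omega)-\beta(w_\omega)=\dist(\varphi_\omega,K).
\]
Then \eqref{eq:decomp} and \eqref{eq:yP} show that the mean of $\dist(\varphi_\omega,K)$ is at most $Cq^{-1/4}$. By \eqref{eq:sup}, the mean of its $p$-th power is at most $C^pq^{-1/4}$. This gives iii) for large $q$.
\end{proof}

We now assemble such spaces. A \emph{model} consists of a finite family $\cS$ of bilinear forms on some $\K^d$, a probability $\lambda$ on $\cS$, and a bilinear map $B$ from $\K^d\times\K^d$ into a finite dimensional normed space $W$. Given models $(\cS_m,\lambda_m,B_m,W_m)$, $m\ge1$, apply Lemma \ref{lem:few} to each $\cS_m$, with any choice of parameters, to get $\Omega_m,G_m,E_m,F_m$. The spaces
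\[
X_1=\Big(\bigoplus_mE_m\Big)_{\ell_2},\qquad X_2=\Big(\bigoplus_mF_m\Big)_{\ell_2}
\]
are separable and reflexive. Define
\begin{equation}\label{eq:T}
T(x,y)=\big(B_m(x_{m,\omega},y_{m,\omega})\big)_{m\ge1,\ \omega\in\Omega_m}.
\end{equation}
Let $Y_0$ and $Y_2$ be the $c_0$-sum and the $\ell_2$-sum of the spaces $W_m$, with one summand for each pair $(m,\omega)$.

\begin{proposition}\label{prop:lift}
Let $c<\infty$. Suppose that $\|B_m(z)\|^p\le c^p\int|S(z)|^p\,d\lambda_m(S)$ for all $m$ and all matrices $z$ of rank at most $k$. Then $T$ maps into $Y_0$ and $\pi_p^{[k]}(T)\le c$. If the hypothesis holds with $p=1$, then $T$ also maps into $Y_2$, and as a $Y_2$-valued operator it satisfies $\pi_p^{[k]}(T)\le\sqrt3\,c$ for every $p$.
\end{proposition}

\begin{proof}
By \eqref{eq:khin} and Lemma \ref{lem:few} ii), $|S(x_{m,\omega},y_{m,\omega})|\le\|x_m\|\|y_m\|$ for $S\in\cS_m$. So $T$ maps into $Y_0$.

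Fix $N$ and let $T_N$ retain the coordinates with $m\le N$. Choose $S_m$ with law $\lambda_m$ and $\tau^m$ uniform in $G_m$, all independently. By the Cauchy--Schwarz inequality, the random form $\varphi(x,y)=\sum_{m\le N}S_m^{\tau^m}(x_m,y_m)$ belongs to $B_{\cL(X_1,X_2)}$. If $z$ has rank at most $k$, so do its blocks, and
\[
\varphi(z)=\sum_{m\le N}\sum_{\omega}\tau^m_\omega S_m(z_{m,\omega}).
\]
The first inequality in \eqref{eq:khin}, applied with the $S_m$ fixed, gives $\|T_N(z)\|_{Y_0}^p\le c^p\,\E|\varphi(z)|^p$. If the hypothesis holds with $p=1$, Minkowski's inequality and the second inequality in \eqref{eq:khin} give, for every $p$,
\[
\|T_N(z)\|_{Y_2}\le c\,\E\Big(\sum_{m\le N}\sum_\omega|S_m(z_{m,\omega})|^2\Big)^{1/2}\le\sqrt3\,c\,\big(\E|\varphi(z)|^p\big)^{1/p}.
\]
In both cases, sum the $p$-th powers over a finite family of tensors and let $N\to\infty$.
\end{proof}

\section{The optimal factorization theorem.}\label{sec:main}

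We first transplant Lipschitz extension problems into a bilinear operator.

\begin{proposition}\label{prop:transfer}
Let $1\le p<\infty$ and let $(Z_m)$ be a sequence of nonzero finite dimensional normed spaces. There are separable reflexive spaces $X_1,X_2$, a countable $c_0$-sum $Y$ of spaces taken from among the $Z_m$, and $T=(T_\gamma)_\gamma\in\cL(X_1,X_2;Y)$ with $\pi_p^{Lip}(T)\le1$ and the following property. If the coordinates of $T$ have $L_p$-factorizations $T_\gamma=g_\gamma\circ i_p\circ\nu$, with the same $\mu$ and $\nu$ and with $\Lip(g_\gamma)\le c$, then
\[
c\ge\limsup_m\Lambda_p(Z_m).
\]
\end{proposition}

\begin{proof}
\emph{The $m$-th model.} We omit the index $m$ from the notation. Choose finite sets $\emptyset\ne M\subset N\subset L_p^r$, with $|N|\ge2$, and a $1$-Lipschitz map $h:M\to Z$, such that every extension of $h$ to $N$ has Lipschitz constant at least $\Lambda_p(Z)-1/m$. Index the coordinates of $L_p^r$ by the cyclic group $\Z_r$.

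We use matrices whose rows and columns are indexed by $\Z_r\times M$, and write $z(s,u)$ for the diagonal entry at $(s,u)$. With $\theta=m/(m+1)$, define for $j,s\in\Z_r$
\begin{gather*}
S_j(z)=\sum_{s,u}z(s,u)\,u(j+s),\qquad U_s(z)=\sum_uz(s,u),\\
B(z)=\theta\Big(\sum_uz(s,u)\,h(u)\Big)_{s\in\Z_r}\in\ell_\infty^r(Z).
\end{gather*}
Let $\mathcal U$ consist of the forms $U_s$ and of the forms that read one off-diagonal entry. Choose $\delta\in(0,1)$ with $\theta^p<1-\delta$. We claim that, for some $R>0$, all matrices of rank at most two satisfy
\begin{equation}\label{eq:model}
\|B(z)\|^p\le\frac{1-\delta}{r}\sum_j|S_j(z)|^p+\frac{\delta}{|\mathcal U|}\sum_{U\in\mathcal U}|RU(z)|^p .
\end{equation}

Suppose that $z\ne0$ has rank at most two and is annihilated by $\mathcal U$. Then $z$ is diagonal, and it has exactly two nonzero entries, of the form $z(s,u)=\alpha=-z(s,v)$ with $u\neq v$. In this case
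\[
\|B(z)\|\le\theta|\alpha|\,\|u-v\|_p,\qquad\frac1r\sum_j|S_j(z)|^p=|\alpha|^p\|u-v\|_p^p>0,
\]
so \eqref{eq:model} holds strictly. For any other $z\neq0$ it holds strictly when $R$ is large. The open sets on which it holds strictly increase with $R$. They cover the compact set of matrices of rank at most two with $|z|_\infty=1$, and the claim follows.

Let $\cS$ consist of the $S_j$ and the $RU$, with the probability $\lambda$ displayed in \eqref{eq:model}. Apply Lemma \ref{lem:few} with exponent $p$ and $\eta=\rho/m$, where $\rho$ is the least distance between distinct points of $N$. Define $T$ by \eqref{eq:T}. Its coordinates are indexed by the triples $\gamma=(m,\omega,s)$, and $\pi_p^{Lip}(T)\le1$ by Proposition \ref{prop:lift}.

\emph{The lower bound.} Let $\mu,\nu,g_\gamma,c$ be as in the statement, and fix $m$. Since $E$ and $F$ are finite dimensional, there is a measurable family of forms $\varphi^t\in B_{\cL(E,F)}$ with $\nu(x,y)(t)=\varphi^t(x,y)$ almost everywhere, for $x\in E$ and $y\in F$. Integrating Lemma \ref{lem:few} iii), we find $\omega$ such that
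\[
\int\dist(\varphi^t_\omega,K)^p\,d\mu(t)\le\eta^p .
\]
Using a finite $\eta$-net of $K$, choose a simple function $t\mapsto\kappa^t\in K$ with $|\varphi_\omega^t-\kappa^t|_1\le\dist(\varphi^t_\omega,K)+\eta$. Write
\[
\kappa^t=\sum_j\alpha_j(t)S_j+\sum_{U\in\mathcal U}\alpha_U(t)RU,\qquad\sum_j|\alpha_j(t)|\le1,
\]
with simple coefficient functions. Define affine maps $A_s:L_p^r\to L_p(\mu)$ by
\[
A_sv=\sum_jv(j+s)\,\alpha_j+R\,\alpha_{U_s}.
\]

Let $u\in M$ and let $e$ be the basis vector with index $(s,u)$. Then $(A_su)(t)=\kappa^t(e,e)$, so $\|A_su-\nu(J_\omega e,J_\omega e)\|_{L_p(\mu)}\le2\eta$. Moreover $T_{(m,\omega,s)}(J_\omega e,J_\omega e)=\theta h(u)$. Hence the map
\[
H=\frac1r\sum_sg_{(m,\omega,s)}\circ A_s:L_p^r\to Z
\]
satisfies $\|H(u)-\theta h(u)\|\le2c\eta$ for $u\in M$. For $v,v'\in L_p^r$, convexity gives
\begin{align*}
\|H(v)-H(v')\|^p&\le\frac{c^p}r\sum_s\int\Big|\sum_j\alpha_j(t)\,(v-v')(j+s)\Big|^pd\mu(t)\\
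&\le c^p\int\sum_j|\alpha_j(t)|\,\frac1r\sum_s|(v-v')(j+s)|^p\,d\mu(t)\\
&\le c^p\|v-v'\|_p^p .
\end{align*}
Redefine $H$ to be $\theta h$ on $M$. The result is an extension of $\theta h$ whose Lipschitz constant on $N$ is at most $c+4c\eta/\rho$. Therefore
\[
\frac m{m+1}\Big(\Lambda_p(Z_m)-\frac1m\Big)\le c\Big(1+\frac4m\Big)
\]
for every $m$, and the proposition follows.
\end{proof}

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$ and $n\ge2$.
\begin{enumerate}
\item[i)] An operator $T\in\cL(X_1,\dots,X_n;Y)$ is Lipschitz $p$-summing if and only if $i_Y\circ T$ has an $L_p$-factorization $g\circ i_p\circ\nu$. It can be chosen with
\[
\pi_p^{Lip}(T)\le\Lip(g)\le\Lambda_p(\K)\,\pi_p^{Lip}(T).
\]
\item[ii)] There is an $n$-linear operator $T$ from separable reflexive spaces into $c_0$ such that $\pi_p^{Lip}(T)=1$ and every $L_p$-factorization of $i_{c_0}\circ T$ has $\Lip(g)\ge\Lambda_p(\K)$.
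\end{enumerate}
In particular, for complex spaces the best constant valid for all $p$ is $4/\pi$, and it is attained at $p=1$. The equality $\Lip(g)=\pi_p^{Lip}(T)$ can be achieved for all complex Lipschitz $p$-summing $T$ if and only if $p=2$.
\end{theorem}

\begin{proof}
i) Sufficiency and the left inequality were noted in Section \ref{sec:prelim}. Conversely, take $\mu$ as in \eqref{eq:dom} and put $\nu(u)(\varphi)=\varphi(u)$. For $y^*\in B_{Y^*}$, the rule $i_p\nu(u)\mapsto y^*(T(u))$ defines a $\pi_p^{Lip}(T)$-Lipschitz function on a subset of $L_p(\mu)$, and it sends $0$ to $0$. Extend each of these functions by Lemma \ref{lem:ext} i). The extensions are the coordinates of the required map $g$.

ii) Apply Proposition \ref{prop:transfer} with $Z_m=\K$ for all $m$. The coordinate functionals of $c_0$ lie in the dual ball. So an $L_p$-factorization of $i_{c_0}\circ T$ factors every $T_\gamma$ with constant at most $\Lip(g)$, whence $\Lip(g)\ge\Lambda_p(\K)$. Together with i) and $\pi_p^{Lip}(T)\le1$, this forces $\pi_p^{Lip}(T)=1$.

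The last assertions follow from Lemma \ref{lem:ext} ii).
\end{proof}

A $2$-summing linear operator factors through $i_2$ without any enlargement of its range \cite[Chapter 2]{DJT}. This has no bilinear counterpart.

\begin{corollary}[The range cannot be preserved]\label{cor:range}
There is a Lipschitz $2$-summing bilinear operator $T:X_1\times X_2\to Y$ that has no $L_2$-factorization, even as an operator into $Y^{**}$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:transfer} with $p=2$ and $Z_m=L_4^m$. The coordinate projections of $Y$ extend to norm one operators on $Y^{**}$. A factorization would therefore have $\Lip(g)\ge\limsup_m\Lambda_2(L_4^m)$, which is infinite by Lemma \ref{lem:ext} iii).
\end{proof}

\section{Strongly $p$-summing and Lipschitz $p$-summing operators.}\label{sec:ranks}

The numbers $\pi_p^{[k]}(T)$ are nondecreasing in $k$. Nothing else can be said about them in general.

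\begin{theorem}\label{thm:ranks}
Let $n\ge2$ and $0<c_1\le c_2\le\dots\le\infty$, with $c_1<\infty$. There is an $n$-linear operator $T$ from separable reflexive spaces into $c_0$ such that
\[
\pi_p^{[k]}(T)=c_k\qquad\text{for all }k\ge1\text{ and }1\le p<\infty .
\]
Moreover, $T$ takes its values in $\ell_2$, and as an $\ell_2$-valued operator it satisfies $c_k\le\pi_p^{[k]}(T)\le\sqrt3\,c_k$.
\end{theorem}

\begin{proof}
List the pairs $(d,b)$, with $d\ge1$ an integer and $b\in(0,c_d)$ rational, as a sequence $(d_m,b_m)$ in which each pair occurs infinitely often. We describe the $m$-th model, omitting the index.

For a $d\times d$ matrix $z$, put $S_0(z)=\tr(z)/d$ and let $U_{ij}(z)$ be the entries of $z-S_0(z)\Id$. Let $B=bS_0$. Choose $\delta\in(0,1)$ with $b\le(1-\delta)c_d$, and put $R=bd^2/(\delta c_1)$. Let $\cS$ consist of $S_0$, with weight $1-\delta$, and of the forms $RU_{ij}$, each with weight $\delta/d^2$. Then
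\[
\int|S(z)|\,d\lambda(S)=(1-\delta)|S_0(z)|+\frac b{c_1}\sum_{i,j}|U_{ij}(z)| .
\]

Let $c_k<\infty$ and let $z$ have rank at most $k$. We claim that $|B(z)|\le c_k\int|S(z)|\,d\lambda$. If $k\ge d$, this follows from $b\le(1-\delta)c_k$. If $k<d$, then $z$ is singular, so $-S_0(z)$ is an eigenvalue of $z-S_0(z)\Id$. Hence $|S_0(z)|\le\sum_{i,j}|U_{ij}(z)|$, and the claim holds even with $c_1$ in place of $c_k$.

Apply Lemma \ref{lem:few} to the $m$-th model with exponent $m$ and $\eta=1/m$, and define $T$ by \eqref{eq:T}. The claim, H\"older's inequality and Proposition \ref{prop:lift} give all the upper estimates.

For the lower estimates, fix $p$, $k$ and a rational $b\in(0,c_k)$. Take $m\ge p$ with $(d_m,b_m)=(k,b)$. For $\omega\in\Omega_m$, the tensor
\[
z^\omega=\sum_{i=1}^kJ_\omega e_i\otimes J_\omega e_i\in E_m\otimes F_m
\]
has rank $k$, and $T(z^\omega)$ has norm $b$ in both $c_0$ and $\ell_2$. Let $\varphi\in B_{\cL(X_1,X_2)}$ and restrict it to $E_m\times F_m$. Every $\kappa\in K$ satisfies $|\kappa(\Id)|\le1$. Therefore
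\[
|\varphi(z^\omega)|=|\varphi_\omega(\Id)|\le1+\dist(\varphi_\omega,K).
\]
Since $p\le m$, Lemma \ref{lem:few} iii) gives
\[
\Big(\frac1{|\Omega_m|}\sum_\omega|\varphi(z^\omega)|^p\Big)^{1/p}\le1+\frac1m .
\]
Thus $\pi_p^{[k]}(T)\ge b/(1+1/m)$. Let $m\to\infty$ and then $b\to c_k$.
\end{proof}

\begin{corollary}[Both inclusions are strict]\label{cor:strict}
For every $n\ge2$ there are $n$-linear operators $T_1$ and $T_2$ with values in $\ell_2$ such that:
\begin{enumerate}
\item[i)] $T_1$ is strongly $p$-summing for every $p$ and Lipschitz $p$-summing for no $p$.
\item[ii)] $T_2$ is Lipschitz $p$-summing for every $p$, but $\pi_p^{[3]}(T_2)=\infty$ for every $p$. In particular, its linearization is $p$-summing for no $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Use the sequences $(1,\infty,\infty,\dots)$ and $(1,1,\infty,\dots)$.
\end{proof}

So the differences in \eqref{eq:dom} cannot be replaced by single values, and the map $g$ in Theorem \ref{thm:main} cannot be taken linear.

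\begin{example}\label{ex:CD}
{\rm Carando and Dimant \cite[Example 3.3]{CD} showed that the operator $T:\ell_1\times\ell_1\to\ell_1$, $T(x,y)=(x_jy_j)_j$, is strongly $p$-summing while its linearization is not $p$-summing. It is left open in \cite{AF} whether $T$ is Lipschitz $p$-summing. It is, and in fact $\pi_p^{[k]}(T)\le\sqrt{3k}$ for all $p$ and $k$.

Indeed, the trace norm of a matrix $z$ of rank at most $k$ is at most $\sqrt k$ times its Hilbert--Schmidt norm. With independent signs $\tau_{ij}$, \eqref{eq:khin} gives
\[
\|T(z)\|=\sum_j|z_{jj}|\le\sqrt k\Big(\sum_{i,j}|z_{ij}|^2\Big)^{1/2}\le\sqrt{3k}\;\E\Big|\sum_{i,j}\tau_{ij}z_{ij}\Big| .
\]
Every matrix of signs is a norm one form on $\ell_1\times\ell_1$, so this is the required domination.}
\end{example}

\section{Comparison with $p$-summability on metric spaces.}\label{sec:metric}

\subsection{The notion of Farmer and Johnson}
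In this subsection the scalars are real. Following \cite{FJ}, let $\pi_p^L(f_T)$ be the least $c$ such that
\[
\sum_i\|f_T(u_i)-f_T(v_i)\|^p\le c^p\sup_f\sum_i|f(u_i)-f(v_i)|^p
\]
for all finite families $u_i,v_i\in\Sigma$. The supremum runs over all $1$-Lipschitz functions $f:\Sigma\to\R$. Clearly $\pi_p^L(f_T)\le\pi_p^{Lip}(T)$. Also $\pi_p^L\le\pi_1^L$, by the domination theorem \cite[Theorem 1]{FJ}.

\begin{theorem}\label{thm:FJ}
There is $T\in\cL(\ell_2,\ell_2;c_0)$ such that $\pi_1^L(f_T)<\infty$, while $\pi_p^{[1]}(T)=\infty$, and hence $\pi_p^{Lip}(T)=\infty$, for every $1\le p<\infty$.
\end{theorem}

\begin{proof}
Fix an integer $r\ge1$. For every large $N$ we construct a bilinear operator $T_r:\ell_2^N\times\ell_2^N\to\ell_\infty^L$, where $L=N^{4r}$, with $\|T_r\|\le1$ and
\begin{equation}\label{eq:gap}
\pi_1^L(f_{T_r})\le52N^{1/3},\qquad\pi_p^{[1]}(T_r)\ge\sqrt{N/(4r)}\quad(1\le p\le2r).
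\end{equation}
We write $|\cdot|$ for Euclidean norms of vectors and of tensors, and put $t=N^{-1/6}$. The projective norm dominates $|\cdot|$, so a Lipschitz estimate for $|\cdot|$ also holds for the metric of $\Sigma$.

\emph{The operator.} Choose $x_\gamma,y_\gamma$, $1\le\gamma\le L$, independently and uniformly in $N^{-1/2}\{-1,1\}^N$. Put $z_\gamma=x_\gamma\otimes y_\gamma$. By Hoeffding's inequality,
\begin{equation}\label{eq:incoh}
|\langle x_\gamma,x_{\gamma'}\rangle|\le t^2/2,\qquad|\langle y_\gamma,y_{\gamma'}\rangle|\le t^2/2\qquad(\gamma\ne\gamma')
\end{equation}
with probability at least $1-2L^2\exp(-N^{1/3}/8)$. The tensors $z_\gamma^{\otimes2r}$ are independent unit vectors with a common mean $\zeta$. By Chebyshev's inequality,
\begin{equation}\label{eq:design}
\Big|\frac1L\sum_\gamma z_\gamma^{\otimes2r}-\zeta\Big|\le2L^{-1/2}=2N^{-2r}
\end{equation}
with probability at least $3/4$. For large $N$, fix a choice that satisfies both conditions. Let
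\[
\varphi_\gamma(x,y)=\langle x,x_\gamma\rangle\langle y,y_\gamma\rangle,\qquad T_r=(\varphi_\gamma)_{\gamma\le L}.
\]

\emph{The lower estimate.} Let $\varphi$ be a bilinear form of norm at most one. Its matrix has Euclidean norm at most $\sqrt N$, so $|\varphi^{\otimes2r}|\le N^r$. Khintchine's inequality in the second variable gives $\varphi^{\otimes2r}(\zeta)\le(2r/N)^r$. By \eqref{eq:design},
\[
\frac1L\sum_\gamma\varphi(z_\gamma)^{2r}\le(2r/N)^r+2N^{-r}\le(4r/N)^r .
\]
Since $\|T_r(z_\gamma)\|=1$ for every $\gamma$, the second inequality in \eqref{eq:gap} follows.

\emph{The upper estimate.} Let $\psi(s)=\max\{-t,\min\{s,t\}\}$. For $u=a\,x\otimes y$, with $a\ge0$ and $|x|=|y|=1$, put
\[
R_\gamma(u)=a\,\psi(\langle x,x_\gamma\rangle)\,\psi(\langle y,y_\gamma\rangle),\qquad F_\gamma=\varphi_\gamma-R_\gamma .
\]
These are well defined functions on $\Sigma$, because $\psi$ is odd.

We check that $R_\gamma$ is $4t$-Lipschitz. Let $v=b\,x'\otimes y'$ be a second point, with unit vectors $x',y'$ and $b\ge a$. Choose the signs so that $\beta=\langle y,y'\rangle\ge0$, and put $\alpha=\langle x,x'\rangle$. Then
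\[
|u-v|^2=(b-a)^2+2ab(1-\alpha\beta),\qquad1-\alpha\beta\ge\max\Big\{1-\beta,\frac{1-\alpha}2\Big\}.
\]
Hence $b-a\le|u-v|$, $\;a|y-y'|\le|u-v|$ and $a|x-x'|\le\sqrt2\,|u-v|$. Therefore
\[
|R_\gamma(u)-R_\gamma(v)|\le(b-a)t^2+at\big(|x-x'|+|y-y'|\big)\le4t|u-v| .
\]
In particular, $F_\gamma$ is $5$-Lipschitz.

Next, $F_\gamma(u)=0$ unless $|\langle x,x_\gamma\rangle|>t$ or $|\langle y,y_\gamma\rangle|>t$. Suppose the first inequality holds for $s\ge1$ indices. Summing over them with suitable signs and using \eqref{eq:incoh}, we get
\[
s^2t^2<\Big|\sum\pm x_\gamma\Big|^2\le s+s^2t^2/2,
\]
so $s<2t^{-2}$. The same bound holds for $y$. Thus at most $4t^{-2}$ of the functions $F_\gamma$ are nonzero at any given point. It follows that $F^\tau=\sum_\gamma\tau_\gamma F_\gamma$ is $40t^{-2}$-Lipschitz for every choice of signs. With independent random signs, \eqref{eq:khin} gives
\begin{equation}\label{eq:split}
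\|T_r(u)-T_r(v)\|\le\E|F^\tau(u)-F^\tau(v)|+4t|u-v| .
\end{equation}

Now take $u_i,v_i\in\Sigma$, and let $w=\sup_f\sum_i|f(u_i)-f(v_i)|$, the supremum being over the $1$-Lipschitz functions. Let $\Gamma$ be a standard Gaussian $N\times N$ matrix, regarded as a bilinear form. It is $\|\Gamma\|$-Lipschitz on $\Sigma$, and $\E\|\Gamma\|\le2\sqrt N$ \cite[Theorem II.13]{DS}. Hence
\[
\sum_i|u_i-v_i|=\sqrt{\pi/2}\;\E\sum_i|\Gamma(u_i)-\Gamma(v_i)|\le3\sqrt N\,w .
\]
Summing \eqref{eq:split} over $i$ yields $\pi_1^L(f_{T_r})\le40t^{-2}+12t\sqrt N=52N^{1/3}$. This proves \eqref{eq:gap}.

\emph{Conclusion.} Choose $N=N_r$ so large that also $2^{-r}N_r^{1/6}(4r)^{-1/2}\ge r$. Write $\ell_2$ as the orthogonal sum of the spaces $\ell_2^{N_r}$, with projections $P_r$, and define
\[
T(x,y)=\big(2^{-r}N_r^{-1/3}\,T_r(P_rx,P_ry)\big)_{r\ge1}\in c_0 .
\]
Each $P_r\otimes P_r$ is a contraction between the Segre cones. So \eqref{eq:gap} and the triangle inequality give $\pi_1^L(f_T)\le52$. Restricting $T$ to the $r$-th summand gives $\pi_p^{[1]}(T)\ge r$ whenever $2r\ge p$.
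\end{proof}

By \cite[Theorem 1]{FJ}, this operator has a factorization as in Theorem \ref{thm:main} in which $\nu$ is only a Lipschitz map on $\Sigma$. So the multilinearity of $\nu$ cannot be relaxed either.

\begin{remark}
{\rm Theorem \ref{thm:FJ} contradicts \cite[Theorem 2.1]{FU}, which asserts that $\pi_p^L(f_T)=\pi_p^{Lip}(T)$. We refer to the arXiv version. The proof given there adapts the linear argument of \cite{FJ}. A Lipschitz map $\alpha$ with values in $L_\infty(\mu_1)$ is differentiated at a generic point $w_0$ of the tensor product, and $w_0$ is then moved to the origin. Since $\Sigma$ is not invariant under translations, the measure is translated too, in order to preserve the domination. The two translations cancel. The resulting map, called $\alpha_2$ in \cite{FU}, is isometrically equivalent to $\alpha$ itself. Its differentiability at $0$ therefore does not follow from the differentiability of $\alpha$ at $w_0$.}
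\end{remark}

\subsection{Remaining questions}
Theorem \ref{thm:main} identifies the best constant for every $p$. For $p\ne1,2$, however, we know its numerical value only up to the estimates of Lemma \ref{lem:ext}.

\begin{question}
What is the value of $\Lambda_p(\C)$ for $p\ne1,2$?
\end{question}

The domains in Theorem \ref{thm:ranks} are built for the purpose, and Theorem \ref{thm:FJ} compares the strong and the metric notions in one direction only.

\begin{question}
Is every strongly $p$-summing bilinear operator on $\ell_2\times\ell_2$ Lipschitz $p$-summing? On arbitrary spaces, does $\pi_p^{[1]}(T)<\infty$ imply $\pi_p^L(f_T)<\infty$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AF} Angulo-L\'opez, J.C.; Fern\'andez-Unzueta, M. Lipschitz $p$-summing multilinear operators. J. Funct. Anal. 279 (2020), no. 4, 108572; arXiv:1805.02115.

\bibitem{BL} Benyamini, Y.; Lindenstrauss, J. Geometric Nonlinear Functional Analysis, Vol. 1. Amer. Math. Soc. Colloq. Publ. 48, 2000.

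\bibitem{CD} Carando, D.; Dimant, V. On summability of bilinear operators. Math. Nachr. 259 (2003), 3--11.

\bibitem{DS} Davidson, K.R.; Szarek, S.J. Local operator theory, random matrices and Banach spaces. Handbook of the Geometry of Banach Spaces, Vol. I, North-Holland, 2001, 317--366.

\bibitem{DeV} DeVore, R.A. Deterministic constructions of compressed sensing matrices. J. Complexity 23 (2007), 918--925.

\bibitem{DJT} Diestel, J.; Jarchow, H.; Tonge, A. Absolutely Summing Operators. Cambridge Univ. Press, 1995.

\bibitem{Dim} Dimant, V. Strongly $p$-summing multilinear operators. J. Math. Anal. Appl. 278 (2003), 182--193.

\bibitem{FJ} Farmer, J.D.; Johnson, W.B. Lipschitz $p$-summing operators. Proc. Amer. Math. Soc. 137 (2009), no. 9, 2989--2995.

\bibitem{FU} Fern\'andez-Unzueta, M. Lipschitz $p$-summing multilinear operators correspond to Lipschitz $p$-summing operators. arXiv:2204.01775 (2022).

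\bibitem{Glu} Gluskin, E.D. The diameter of the Minkowski compactum is approximately equal to $n$. Funct. Anal. Appl. 15 (1981), 57--58.

\bibitem{Gru} Gr\"unbaum, B. Projection constants. Trans. Amer. Math. Soc. 95 (1960), 451--465.

\bibitem{Jof} Joffe, A. On a set of almost deterministic $k$-independent random variables. Ann. Probab. 2 (1974), 161--162.

\bibitem{Nao} Naor, A. A phase transition phenomenon between the isometric and isomorphic extension problems for H\"older functions between $L_p$ spaces. Mathematika 48 (2001), 253--271.

\bibitem{PRS} Pellegrino, D.; Rueda, P.; S\'anchez-P\'erez, E.A. Weak compactness and strongly summing multilinear operators. arXiv:1311.4685 (2013).

\bibitem{PT} Pellegrino, D.M.; Teixeira, E.V. Three problems of Farmer and Johnson on Lipschitz summability. arXiv:2611.36010 (2026).

\bibitem{Rie} Rieffel, M.A. Lipschitz extension constants equal projection constants. Contemp. Math. 414 (2006), 147--162; arXiv:math/0508097.

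\bibitem{Sza} Szarek, S.J. On the existence and uniqueness of complex structure and spaces with ``few'' operators. Trans. Amer. Math. Soc. 293 (1986), 339--353.

\end{thebibliography}
\end{document}
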